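\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Res}{Res}

\title{\bf Quasi-periodic waves of the supersymmetric Ito equation with arbitrarily many bosonic and fermionic phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\large\bf Abstract:} Using Prym theta functions of tetragonal curves and a Pfaffian formula, we construct exact solutions of the supersymmetric Ito equation with $N$ bosonic phases and $M$ independent odd parameters, for all $N$ and $M$. They include real nonsingular families that are quasi-periodic with $N+M$ independent frequencies. A limit of the same formula gives the $N$-supersoliton solution with unconstrained odd parameters. We also treat the ansatz with a single theta function, which Fan and Hon solved for $N=1$ and left open for $N\ge2$. It has solutions for every $N$, but under a mild nondegeneracy condition all of its solutions are supertranslates of bosonic ones.

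\section{Introduction}

The equation
$$u_{tt}+6(u_xu_t)_x+u_{xxxt}=0\eqno(1.1)$$
goes back to Ito \cite{Ito}. Its supersymmetric extension
$$\mathfrak D_tF_t+6(F_x\,\mathfrak D_tF)_x+\mathfrak D_tF_{xxx}=0,\qquad \mathfrak D_t=\partial_\theta+\theta\partial_t,\eqno(1.2)$$
is due to Liu, Hu and Liu \cite{LHL}, who found solutions with up to three solitons. Here $\theta$ is an odd variable and $F(x,t,\theta)$ is an even superfield. Travelling waves with several odd parameters were later obtained by bosonization \cite{RLY}, and (1.2) passes the Painlev\'e test \cite{Cen}. For supersolitons of related equations, see \cite{LM,Car,CRG,DJ}.

Fan and Hon \cite{FH} adapted Nakamura's method \cite{Nak} to (1.2); see also \cite{Fan}. They obtained a one-periodic wave with one odd parameter and showed that it tends to the one-supersoliton solution. For $N$ phases their method leads to $2^{N+1}$ conditions, and they left the case $N\ge2$ open. Overdetermined systems of this kind have since been studied numerically for KdV-type equations \cite{ZHS}. We know of no exact construction for (1.2) with an arbitrary number of phases in which the fermion acts back on the boson.

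For bosonic equations much more is known. Prym theta functions solve the BKP and Novikov--Veselov hierarchies \cite{DJKM,VN,Tai,Zab}, and they degenerate to Pfaffian solitons \cite{Hir,HHL}. Equation (1.1) is a reduction of an equation of the Novikov--Veselov hierarchy, so the purely bosonic case of our formula is a specialization of \cite{VN}. Algebro-geometric solutions of the super KP hierarchy are treated in \cite{BR}.

This paper goes beyond these results in three ways. First, for all $N$ and $M$ we give a closed formula for solutions of (1.2) in which $M$ fermionic waves interact with an $N$-phase bosonic wave, exactly to all orders in the odd parameters (Theorem 1). Second, we exhibit real nonsingular quasi-periodic families among them (Theorem 2), and we extend the limit theorem of \cite{FH} from one supersoliton to $N$ (Theorem 3). Third, we show that the $N$-phase ansatz of \cite{FH} is solvable for every $N$, but that in the nondegenerate case it can carry only one odd parameter (Theorems 4 and 5). This is why a sum of theta functions is needed.

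Section 2 introduces the curves and theta functions and proves the key formula. Section 3 constructs the waves and studies their limits. Section 4 discusses solutions given by a single theta function.

\section{The superspace, spectral curves and Prym theta functions}

Let $\Lambda=\Lambda_0\oplus\Lambda_1$ be a finite-dimensional complex Grassmann algebra, and let $\theta$ be a further odd generator. The \emph{body} of an element of $\Lambda$ is its component in $\mathbb C$. Write $F=u+\theta\rho$, with $u(x,t)$ even and $\rho(x,t)$ odd, and put
$$Lh=h_t+h_{xxx}+6u_xh_x,\qquad \tilde Lh=h_t+h_{xxx}+6(u_xh)_x.$$
Since $\mathfrak D_tF=\rho+\theta u_t$, equation (1.2) is equivalent to
$$\tilde L\rho=0,\qquad \tilde Lu_t=6(\rho\rho_x)_x.\eqno(2.1)$$
For $\varepsilon\in\Lambda_1$, the \emph{supertranslation} $F\mapsto F(x,t+\theta\varepsilon,\theta+\varepsilon)$ commutes with $\partial_x$ and $\mathfrak D_t$, so it preserves (1.2).

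We first rewrite (2.1) as a squared eigenfunction constraint, of the kind studied for the bosonic BKP hierarchy in \cite{LW}.

\medskip\noindent{\bf Proposition 1.} {\it Let $\chi$ be even and $\psi$ odd. If
$$L\chi=0,\qquad L\psi=0,\qquad u_t=\chi_x+2\psi\psi_x,\eqno(2.2)$$
then $F=u+\theta\psi_x$ solves {\rm(1.2)}.}

\medskip\noindent{\it Proof.} We have $\tilde L\partial_x=\partial_xL$ and $\tilde L(gh)=(Lg)h+g\tilde Lh+3(g_xh_x)_x$. Hence $\tilde L\psi_x=\tilde L\chi_x=0$ and $\tilde L(2\psi\psi_x)=6(\psi_x\psi_{xx})_x$. This gives (2.1). $\Box$

\medskip\noindent{\bf Definition 1.} An \emph{Ito curve} is a compact Riemann surface $\Gamma$ of genus $2N$ together with
\begin{itemize}
\item a holomorphic involution $\iota$ with exactly two fixed points $Q_1,Q_2$;
\item a meromorphic function $\mu$ with polar divisor $3Q_1+Q_2$ and $\mu\circ\iota=-\mu$.
\end{itemize}

Such curves are constructed for every $N$ in Section 3. Near $Q_1$ we fix a branch $k=\mu^{1/3}$. Then $k^{-1}$ is a local coordinate and $k\circ\iota=-k$.

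We use the notation and standard facts of \cite{Fay}. Choose a canonical homology basis $\fa_j,\fb_j$, $1\le j\le 2N$, with $\iota\fa_j=\fa_{N+j}$ and $\iota\fb_j=\fb_{N+j}$ for $j\le N$. Let $v_j$ be the holomorphic differentials with $\oint_{\fa_l}v_j=2\pi\ii\,\delta_{jl}$.

We work on the maximal abelian cover $\hat\Gamma$ of $\Gamma$, and write its deck transformations as $P\mapsto P+\gamma$, $\gamma\in H_1(\Gamma,\mathbb Z)$. Choose a lift of $Q_1$, and lift $\iota$ so that it fixes this point. Then $\iota$ also fixes a lift of $Q_2$. Indeed, any lift $Q$ satisfies $\iota Q=Q+\gamma$ with $\iota\gamma=-\gamma$. The form of the basis gives $\gamma=\gamma'-\iota\gamma'$ for some $\gamma'$, and $Q+\gamma'$ is fixed. We denote these two lifts again by $Q_1,Q_2$.

For $1\le j,l\le N$ put
$$A_j(P)=\int_{Q_1}^P(v_j-v_{N+j}),\qquad B_{jl}=\oint_{\fb_l}(v_j-v_{N+j}).$$
The matrix $B$ is symmetric and has negative definite real part. The Prym theta function is
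$$\vartheta(z)=\sum_{n\in\mathbb Z^N}\exp\left(n\cdot z+\tfrac12n\cdot Bn\right).\eqno(2.3)$$
It is $2\pi\ii\mathbb Z^N$-periodic, and $\vartheta(z+B_j)=e^{-B_{jj}/2-z_j}\vartheta(z)$, where $B_j$ is the $j$th column of $B$. The period matrix of \cite{FH} is $\tau=-B/2\pi$.

Let $\Omega_1,\Omega_3$ be the abelian integrals with zero $\fa$-periods, poles only over $Q_1$, and expansions
$$\Omega_1=k-2ak^{-1}+\cdots,\qquad \Omega_3=-k^3-2bk^{-1}+\cdots$$
at $Q_1$. These expansions define the constants $a$ and $b$. For $\delta\in\mathbb C^N$ put
$$\alpha_j=\oint_{\fb_j}d\Omega_1,\quad \omega_j=\oint_{\fb_j}d\Omega_3,\quad \xi=\alpha x+\omega t+\delta,\quad \eta(P)=x\Omega_1(P)+t\Omega_3(P).$$
The functions $A$ and $\eta$ are odd under $\iota$, so they vanish at $Q_2$.

Finally, let $E$ be the prime form, and define
$$[P,Q;R,S]=\frac{E(P,R)E(Q,S)}{E(P,S)E(Q,R)},\qquad K(P,R)=[P,Q_1;R,\iota R],$$
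$$\nu(R)=d_PK(P,R)\big|_{P=R}.$$
The function $K$ is meromorphic on $\hat\Gamma\times\hat\Gamma$. It has simple zeros where $P$ and $R$ have the same image in $\Gamma$, simple poles where $P$ and $\iota R$ do, and no others.

\medskip\noindent{\bf Proposition 2.} {\it The function $K$ and the differential $\nu$ have the following properties.
\begin{enumerate}
\item[\rm(i)] $K(P,R)=-K(R,P)$ and $K(\iota P,R)=K(P,\iota R)=1/K(P,R)$. Moreover $K(Q_1,R)=1$ and $K(Q_2,R)=-1$.
\item[\rm(ii)] Both $K(\cdot,R)$ and $\nu$ are invariant under the $\fa$-cycles and the cycles $\fb_j+\fb_{N+j}$. Along $\fb_j$, $j\le N$, the function $K(P,R)$ is multiplied by $e^{A_j(R)}$, and $\nu(P)$ by $e^{B_{jj}+2A_j(P)}$.
\item[\rm(iii)] We have $\iota^*\nu=\nu$. The poles of $\nu$ are simple and lie over $Q_1,Q_2$, with $\Res_{Q_1}\nu=-\frac12$ and $\Res_{Q_2}\nu=\frac12$. For $R$ not over $Q_1,Q_2$, we have $\Res_{P=\iota R}K(P,R)\nu(P)=1$.
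\item[\rm(iv)] As $P\to Q_1$,
$$A(P)=-2\alpha k^{-1}+O(k^{-2}),\qquad K(P,R)=1-2\Omega_1(R)k^{-1}+O(k^{-2}).$$
\end{enumerate}}

\noindent{\it Proof.} As a function of $P$, the cross ratio $[P,Q;R,S]$ is determined by its divisor, its value $1$ at $Q$, and its multipliers. These are $1$ along $\fa_j$ and $\exp\int_S^Rv_j$ along $\fb_j$. Hence the cross ratio is unchanged when $\iota$ is applied to all four points. This gives $K(\iota P,R)=K(P,\iota R)=1/K(P,R)$.

It follows that $K(P,R)^2=[P,\iota P;R,\iota R]$, which is symmetric in $P$ and $R$. Thus $K(P,R)=\pm K(R,P)$, and the simple zero on the diagonal forces the minus sign. The definition gives $K(Q_1,R)=K(R,Q_2)=1$. This proves (i).

The multipliers of $K$ follow from $\int_{\iota R}^Rv_j=-\int_{\iota R}^Rv_{N+j}=A_j(R)$. Moving both arguments gives
$$K(P+\fb_j,R+\fb_j)=e^{B_{jj}+A_j(P)+A_j(R)}K(P,R),$$
and (ii) follows.

Since $K(\iota P,\iota R)=K(P,R)$, we have $\iota^*\nu=\nu$. The polar divisor of $K$ meets the diagonal only over $Q_1,Q_2$. In an odd local coordinate $s$ at $Q_1$ or $Q_2$, the function $K$ equals $\frac{s(P)-s(R)}{s(P)+s(R)}$ times a holomorphic unit. By (i), this unit has the value $-1$ at $(Q_1,Q_1)$ and $1$ at $(Q_2,Q_2)$. This gives the two residues of $\nu$. Applying $\iota$ turns the last residue in (iii) into $\Res_{P=R}\nu(P)/K(P,R)$, which is $1$ by the definition of $\nu$.

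For (iv), put $\mathcal W=d_Pd_R\ln E(P,R)$. Then $d\Omega_1(R)=-\mathcal W/dk^{-1}(P)$ at $P=Q_1$. Integrating $\mathcal W$ in $R$ along $\fb_j$ gives $v_j(P)$, and integrating it from $\iota R$ to $R$ gives $d_P\ln K(P,R)$. Both expansions follow. $\Box$

\medskip
Our solutions are built from the functions
$$T(R_1,\dots,R_n)=\prod_{i<j}K(R_i,R_j)\;e^{\eta(R_1)+\dots+\eta(R_n)}\;\vartheta\Big(\xi+\sum_{i=1}^nA(R_i)\Big).\eqno(2.4)$$
They are entire in $(x,t)$ and alternating in the points $R_i$. For $n=0$ we have $T=\vartheta(\xi)$. For an index set $I$, written in increasing order, $P_I$ denotes the list $(P_i)_{i\in I}$ and $c_I$ a principal submatrix of $c$, with $\Pf(c_\emptyset)=1$.

The next proposition is the key formula. Its proof uses the Baker--Akhiezer method \cite{Kri}, with the residue pairing of \cite{DJKM,VN}.

\medskip\noindent{\bf Proposition 3.} {\it Let $P_1,\dots,P_n\in\hat\Gamma$ be such that the points $P_i$, $\iota P_i$, $Q_1$, $Q_2$ have distinct images in $\Gamma$, and put $\mu_i=\mu(P_i)$. Let $\zeta_i\in\Lambda_1$, and let $c$ be a skew-symmetric matrix over $\Lambda_0$ with
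$$(\mu_i+\mu_j)c_{ij}=2\zeta_i\zeta_j.\eqno(2.5)$$
Put
$$f=\sum_{|I|\ \mathrm{even}}\Pf(c_I)\Big[T(P_I)+\theta\sum_{i=1}^n\zeta_iT(P_i,P_I)\Big].\eqno(2.6)$$
Then $F=ax+bt+\partial_x\ln f$ solves {\rm(1.2)} wherever $f$ is invertible.}

\medskip\noindent{\it Proof.} With all sums over $I$ restricted to even $|I|$, define
$$g=\sum_I\Pf(c_I)T(P_I),\qquad w(P)=g^{-1}\sum_I\Pf(c_I)T(P,P_I),$$
$$u=ax+bt+\partial_x\ln g,\qquad \psi=\sum_i\zeta_iw(P_i).$$
Then $F=u+\theta\psi_x$, so it suffices to verify (2.2).

\smallskip\emph{Step 1: the analytic properties of $w$.} By Proposition 2(ii), $w$ is invariant under the $\fa$-cycles and the cycles $\fb_j+\fb_{N+j}$, and
$$w(P+\fb_j)=e^{-B_{jj}/2-\delta_j-A_j(P)}w(P).\eqno(2.7)$$
By Proposition 2(iv), near $Q_1$,
$$T(P,P_I)=e^{kx-k^3t}\left[T(P_I)-2k^{-1}(ax+bt+\partial_x)T(P_I)+O(k^{-2})\right].$$
Also $T(Q_2,P_I)=T(P_I)$, because $|I|$ is even. Therefore
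$$\begin{aligned}
w&=e^{kx-k^3t}\left(1-2uk^{-1}+O(k^{-2})\right)&&\text{at }Q_1,\\
w&=1+w_1\mu^{-1}+O(\mu^{-2})&&\text{at }Q_2,
\end{aligned}\eqno(2.8)$$
with an even function $w_1(x,t)$.

Away from the points over $Q_1$, the function $w$ has at most simple poles, and these lie over the points $\iota P_i$. For $i\notin J$, Proposition 2(i) and (iii) give
$$\Res_{P=\iota P_i}T(P,P_i,P_J)\,\nu(P)=T(P_J).$$
Hence the residue of $gw\nu$ at $\iota P_i$ is $\sum_{|J|\ \mathrm{odd}}\Pf(c_{(i,J)})T(P_J)$, where the index $i$ is placed first. Sets $J$ containing $i$ may be included, since a Pfaffian with a repeated index vanishes. Expand each Pfaffian along its first row. Since $T$ is alternating, we obtain
$$\Res_{\iota P_i}w\nu=\sum_jc_{ij}w(P_j).\eqno(2.9)$$

\smallskip\emph{Step 2: a residue pairing.} Let $h,h'$ be linear combinations of $w$ and its $(x,t)$-derivatives, with even coefficients independent of $P$. The conditions (2.7) and (2.9) do not involve $x$ or $t$, so $h$ and $h'$ satisfy them too. Along $\fb_j$ the function $h'(\iota P)$ is multiplied by $e^{-B_{jj}/2+\delta_j-A_j(P)}$. By Proposition 2(ii),
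$$\varpi(h,h')=h(P)h'(\iota P)\nu(P)$$
is therefore single-valued on $\Gamma$. It is meromorphic, because the exponential factors at $Q_1$ cancel.

Write $h_i=h(P_i)$ and $h'_i=h'(P_i)$. By (2.9),
$$\Res_{P_i}\varpi=h_i\sum_jc_{ij}h'_j,\qquad \Res_{\iota P_i}\varpi=h'_i\sum_jc_{ij}h_j.$$
Let $\sum'$ denote the sum over these $2n$ points. The skew-symmetry of $c$ gives
$${\sum}'\Res\varpi=0,\qquad {\sum}'\Res\mu\varpi=\sum_{i,j}(\mu_i+\mu_j)c_{ij}h_ih'_j.\eqno(2.10)$$

\smallskip\emph{Step 3: the linear equation.} By (2.8), $Lw$ vanishes at $Q_2$ and equals $e^{kx-k^3t}O(1)$ at $Q_1$. Suppose that it is not identically zero in $P$. Then $Lw=e^{kx-k^3t}(Ck^{-r}+\cdots)$ with $r\ge0$ and $C\ne0$. The differential $\varpi(Lw,\partial_x^rw)$ has residue $-\frac12(-1)^rC$ at $Q_1$ and residue $0$ at $Q_2$. In view of (2.10), this contradicts the residue theorem. Thus $Lw=0$ for all $P$. In particular $L\psi=0$ and $Lw_1=0$.

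\smallskip\emph{Step 4: the constraint.} Consider $\varpi(w_{xt},w)+\mu\varpi(w_x,w)$. Since $\mu=k^3$ near $Q_1$, the expansion (2.8) gives
$$w_{xt}+\mu w_x=e^{kx-k^3t}\left(-2u_t+O(k^{-1})\right).$$
So the residue at $Q_1$ is $u_t$. The residue at $Q_2$ is $\frac12w_{1,x}$. By (2.10) and (2.5), the remaining residues add up to $2\psi_x\psi=-2\psi\psi_x$. Hence $u_t=-\frac12w_{1,x}+2\psi\psi_x$. This is (2.2) with $\chi=-\frac12w_1$. $\Box$

\section{Multi-periodic waves and their asymptotic properties}

For numbers $\mu_1,\dots,\mu_n$, put
$$H(\mu_1,\dots,\mu_n)=\sum_{\Pi}\ \prod_{\{i,j\}\in\Pi}\frac{2}{\mu_i+\mu_j},$$
where $\Pi$ runs over all collections of $\lfloor n/2\rfloor$ disjoint pairs in $\{1,\dots,n\}$. Thus $H=1$ for $n\le1$, and $H$ is a hafnian for even $n$. For $I=\{l_1<\dots<l_n\}$ put
$$Z_I=\zeta_{l_1}\cdots\zeta_{l_n}\quad(n\text{ even}),\qquad Z_I=\theta\,\zeta_{l_1}\cdots\zeta_{l_n}\quad(n\text{ odd}).$$

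\noindent{\bf Theorem 1.} {\it Take any Ito curve, any $\delta\in\mathbb C^N$ and any $\zeta_1,\dots,\zeta_M\in\Lambda_1$. Let $m_1,\dots,m_M$ be complex measures on $\hat\Gamma$ whose supports are compact and avoid the points over $Q_1,Q_2$. Suppose that
$$\mu(R)+\mu(R')\ne0\quad\text{for } R\in\operatorname{supp}m_l,\ R'\in\operatorname{supp}m_{l'},\ l\ne l'.\eqno(3.1)$$
Then
$$\begin{aligned}
F&=ax+bt+\partial_x\ln f,\\
f&=\sum_{I\subset\{1,\dots,M\}}Z_I\int H\big(\mu(R_I)\big)\,T(R_I)\prod_{l\in I}dm_l(R_l)
\end{aligned}\eqno(3.2)$$
solves {\rm(1.2)} wherever $\vartheta(\xi)\ne0$.}

\medskip\noindent{\it Proof.} Suppose first that each measure is a finite sum of point masses, and that the atoms $P_i$ are in general position as in Proposition 3. To an atom $P_i$ of $m_l$ assign the odd parameter $\zeta'_i=m_l(\{P_i\})\zeta_l$. Put $c_{ij}=2\zeta'_i\zeta'_j/(\mu_i+\mu_j)$ for atoms of different measures, and $c_{ij}=0$ for atoms of the same measure. Then (2.5) holds, because $\zeta_l^2=0$.

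A term of (2.6) that involves two atoms of the same measure vanishes. In any other term, the sign of a pairing in the Pfaffian cancels the sign produced by reordering the $\zeta'_i$. In the terms containing $\theta$, the signs produced by moving $\zeta_i'$ and $P_i$ into place also cancel. So (2.6) becomes (3.2).

General measures are weak limits of atomic ones of the above kind. The approximating measures can be chosen with bounded total variation, and supported in compact neighbourhoods on which (3.1) still holds. Condition (3.1) excludes the poles of both $H$ and $K$, so the integrands are continuous there. Hence $f$ converges locally uniformly for $(x,t)\in\mathbb C^2$, and (1.2) passes to the limit. The body of $f$ is $\vartheta(\xi)$. $\Box$

\medskip
For example, unit masses at two points $P_1,P_2$ give, for any $N$,
$$\begin{aligned}
f={}&\vartheta(\xi)+\theta\sum_{l=1}^2\zeta_le^{\eta(P_l)}\vartheta(\xi+A(P_l))\\
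&+\frac{2\zeta_1\zeta_2K(P_1,P_2)}{\mu(P_1)+\mu(P_2)}\,e^{\eta(P_1)+\eta(P_2)}\vartheta(\xi+A(P_1)+A(P_2)).
\end{aligned}$$

We now construct real Ito curves for every $N$. On the $X$-sphere, let
$$\mu(X)=X^3+\kappa X+\frac{\lambda}{X},\qquad \kappa\in\mathbb R,\quad\lambda>0.\eqno(3.3)$$
On $X>0$ this function is strictly convex and tends to $+\infty$ at both ends. Choose $N$ disjoint intervals $[\ell_j-d_j,\ell_j+d_j]$ above its minimum, with $d_j>0$ and $\ell_1<\dots<\ell_N$. The $j$th interval has two preimages in $X>0$: a left one $S_j^-$ and a right one $S_j^+$.

Cut the sphere along all these segments and their negatives. Glue the upper bank of $S_j^+$ to the upper bank of $S_j^-$, and the lower bank to the lower bank, matching the values of $\mu$. Do the same for $-S_j^+$ and $-S_j^-$. Since $\mu'$ has opposite signs on $S_j^+$ and $S_j^-$, this is the usual crosswise gluing of two sheets over a slit in the $\mu$-plane. Each gluing adds a handle. We obtain an Ito curve with $\iota X=-X$, $Q_1=\infty$ and $Q_2=0$, and we choose $k\sim X$. The $2N+2$ parameters $(\kappa,\lambda,\ell,d)$ range over a connected open set.

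Let $\fa_j$ be a thin counterclockwise loop around $S_j^+$. Let $\fb_j$ be the upper half circle from the right end of $S_j^-$ to the left end of $S_j^+$. These cycles and their images under $\iota$ form a canonical basis of the required kind. Points of the cut sphere are lifted to $\hat\Gamma$ along paths from $\infty$ that avoid the cuts. Two such paths differ by $\fa$-cycles, so $T$ does not depend on the choice.

We need the behaviour of these curves as $d\to0$. Let $q_j<p_j$ be the positive roots of $\mu=\ell_j$. Near the glued slits the curve has the equations $Y^2=(\mu\mp\ell_j)^2-d_j^2$. So at $d=0$ it becomes the $X$-sphere with nodes $\pm p_j\sim\pm q_j$.

For such a pinching family the following facts are classical \cite[Ch.~III]{Fay}, \cite{Yam}. Away from the nodes, the differentials $v_j$ and $\mathcal W$ depend analytically on the parameters, including at $d=0$, where they become those of the nodal curve. The off-diagonal periods are also analytic, and so are the diagonal periods after subtracting $\ln d_j^2$.

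In our case $v_j\to d\ln\frac{X-p_j}{X-q_j}$, $\Omega_1\to X$ and $\Omega_3\to-X^3-\kappa X$. Put
$$r_j(X)=\frac{(X-p_j)(X+q_j)}{(X+p_j)(X-q_j)}.$$
Since $X=k-\kappa/(3k)+\cdots$, we obtain, as $d\to0$,
$$\begin{gathered}
e^{A_j(X)}\to r_j(X),\qquad K(X,X')\to\frac{X-X'}{X+X'},\qquad a\to\frac\kappa6,\qquad b\to-\frac\lambda2,\\
\alpha_j\to p_j-q_j,\qquad \omega_j\to-(p_j^3-q_j^3)-\kappa(p_j-q_j),\\
B_{jj}=2\ln d_j+O(1),\qquad e^{B_{jl}}\to\frac{r_j(p_l)}{r_j(q_l)}\quad(j\ne l).
\end{gathered}\eqno(3.4)$$

In the next theorem $\zeta_1,\dots,\zeta_M$ are independent generators of $\Lambda$. A superfield is called real if the coefficients of all monomials in $\theta$ and the $\zeta_l$ are real.

\medskip\noindent{\bf Theorem 2.} {\it Take one of the curves just constructed, and let $\delta\in\mathbb R^N$. Choose $s_1,\dots,s_M>0$ such that the numbers $|\mu(\ii s_l)|$ are distinct, and choose $\varphi_l\in\mathbb R$. Let $m_l$ consist of the masses $e^{\pm\ii\varphi_l}$ at $X=\pm\ii s_l$.
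\begin{enumerate}
\item[\rm(i)] The solution {\rm(3.2)} is real and analytic on $\mathbb R^2$. It is the sum of an affine function of $(x,t)$ and an analytic function on an $(N+M)$-torus, evaluated at phases affine in $(x,t)$. In particular, $F_x$ and $\mathfrak D_tF$ are bounded and quasi-periodic.
\item[\rm(ii)] For almost all $(\kappa,\lambda,\ell,d,s)$, the $N+M$ spatial frequencies are rationally independent.
\item[\rm(iii)] If $M\ge2$, then for almost all $s$ the source term $(\rho\rho_x)_x$ in {\rm(2.1)} is not zero. Thus $u$ does not solve {\rm(1.1)}.
\end{enumerate}}

\noindent{\it Proof.} (i) Complex conjugation of $X$ is an antiholomorphic involution of $\Gamma$ that commutes with $\iota$. It sends $\fa_j$ to $-\fa_j$. It preserves the class of $\fb_j$, because $\fb_j-\bar\fb_j$ bounds a disc whose slits are glued to each other. Lift it to $\hat\Gamma$ so that it fixes $Q_1$. By the uniqueness of normalized differentials,
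$$\overline{A(P)}=A(\bar P),\qquad\overline{\Omega_j(P)}=\Omega_j(\bar P),\qquad\overline{K(P,R)}=K(\bar P,\bar R),$$
and $B,\alpha,\omega,a,b$ are real. Every term of the series $\vartheta(\xi)$ is then positive, so $F$ has no real singularities.

Lift the points $\pm\ii s_l$ along the imaginary axis. There $\bar P=\iota P$, so $A(P)$, $\eta(P)$ and $\mu(P)$ are imaginary. Each integral in (3.2) is a sum over choices of signs, and conjugation reverses all the signs. Hence $f$ is real.

Define real phases $y\in\mathbb R^N$ and $\phi\in\mathbb R^M$ by
$$y=B^{-1}\xi,\qquad 2\pi\ii\phi_l=\eta(\ii s_l)-A(\ii s_l)\cdot y+\ii\varphi_l.$$
By the transformation law of (2.3), the functions
$$\partial_x\ln\vartheta(\xi)+\alpha\cdot y,\qquad e^{C\cdot y}\,\frac{\vartheta(\xi+C)}{\vartheta(\xi)}\quad(C\in\mathbb C^N)$$
are $\mathbb Z^N$-periodic in $y$. So $f/\vartheta(\xi)$ is an analytic function of $(y,\phi)\in\mathbb R^{N+M}/\mathbb Z^{N+M}$ with body $1$. Therefore $F-ax-bt+\alpha\cdot y$ is an analytic function on this torus.

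(ii) The spatial frequencies are $(B^{-1}\alpha)_j$ and $\partial_x\phi_l$. They are analytic in the parameters, so it suffices to show that no nontrivial linear relation among them holds identically. As $s_l\to\infty$ we have $2\pi\partial_x\phi_l=s_l+O(s_l^{-1})$, while the other frequencies do not depend on $s_l$. Hence such a relation involves only $B^{-1}\alpha$.

Put $d_j=\epsilon^{n_j}$ with arbitrary real $n_j>0$, and let $\epsilon\to0$. By (3.4),
$$2\ln\epsilon\;(B^{-1}\alpha)_j\to(p_j-q_j)/n_j.$$
These limits fill an open subset of $\mathbb R^N$, so the relation is trivial.

(iii) Let $\rho_l$ be the coefficient of $\zeta_l$ in $\rho$. The coefficient of $\zeta_1\zeta_2$ in $(\rho\rho_x)_x$ is $\rho_1\rho_{2,xx}-\rho_2\rho_{1,xx}$, which is analytic in $(s_1,s_2)$. For $t=0$ and bounded $x$, Proposition 2(iv) gives $T(\ii s)/\vartheta(\xi)=e^{\ii sx}(1+O(s^{-1}))$, and this expansion may be differentiated in $x$. For $s_1=s$ and $s_2=2s$, the coefficient is therefore
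$$-24s^4\sin(sx+\varphi_1)\sin(2sx+\varphi_2)+O(s^3).$$
This is not identically zero for large $s$, and (iii) follows by analyticity. $\Box$

\medskip
To obtain supersolitons we place the masses on the real axis instead of the imaginary one. Fix $0<k_1<\dots<k_N$ and $\gamma_j\in\mathbb R$, and put
$$\eta_j=k_jx-k_j^3t+\gamma_j,\qquad K_{ij}=\frac{k_i-k_j}{k_i+k_j},\qquad \Delta_{ij}=K_{ij}\,\frac{k_i^3-k_j^3}{k_i^3+k_j^3}.$$
Define
$$f_N=\sum_{I\cap J=\emptyset}Z_I\,H(k_I^3)\prod_{\substack{i<i'\\ i,i'\in I}}K_{ii'}\prod_{\substack{i\in I\\ j\in J}}K_{ij}\prod_{\substack{j<j'\\ j,j'\in J}}\Delta_{jj'}\;\exp\sum_{j\in I\cup J}\eta_j,\eqno(3.5)$$
where $I,J\subset\{1,\dots,N\}$. For $N=1$ this is the supersoliton $1+e^{\eta_1+\theta\zeta_1}$ of \cite{LHL,FH}. For $N=2$ it is
$$f_2=1+e^{\eta_1+\theta\zeta_1}+e^{\eta_2+\theta\zeta_2}+K_{12}\left[\frac{k_1^3-k_2^3+2\zeta_1\zeta_2}{k_1^3+k_2^3}+\theta(\zeta_1-\zeta_2)\right]e^{\eta_1+\eta_2}.$$

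\noindent{\bf Theorem 3.} {\it Take the curve above with $\kappa=0$, $\ell_j=k_j^3$ and small $\lambda$. In {\rm(3.2)} let $M=N$ and $\delta_j=\gamma_j-\frac12B_{jj}$, and let $m_j$ be the mass $e^{\gamma_j}$ at $X=k_j$. Then
$$\lim_{\lambda\to0}\ \lim_{d\to0}F=\partial_x\ln f_N,$$
locally uniformly on $\mathbb R^2$ together with all derivatives. In particular, $\partial_x\ln f_N$ solves {\rm(1.2)} for arbitrary odd $\zeta_1,\dots,\zeta_N$.}

\medskip\noindent{\it Proof.} For small $\lambda>0$ the points $k_j$ differ from all $p_l$ and $q_l$. So they lie off the cuts when $d$ is small. Condition (3.1) holds because $\mu(k_j)>0$.

With our choice of $\delta$, the diagonal of $B$ enters the term of (2.3) with index $n$ only through the factor $\exp\frac12\sum_jB_{jj}n_j(n_j-1)$. Here $B_{jj}\to-\infty$, and $n_j(n_j-1)\ge n_j^2/2$ unless $n_j\in\{0,1\}$. By dominated convergence, only the terms with $n\in\{0,1\}^N$ survive as $d\to0$. Put $\hat\eta_j=(p_j-q_j)x-(p_j^3-q_j^3)t+\gamma_j$. Then (3.4) gives
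$$\vartheta\Big(\xi+\sum_{i\in I}A(k_i)\Big)\to\sum_{J}\ \prod_{\substack{j<l\\ j,l\in J}}\frac{r_j(p_l)}{r_j(q_l)}\ \prod_{\substack{i\in I\\ j\in J}}r_j(k_i)\ \exp\sum_{j\in J}\hat\eta_j.$$

Now let $\lambda\to0$. Then $p_j\to k_j$ and $q_j/\lambda\to k_j^{-3}$. Hence $\hat\eta_j\to\eta_j$, $r_j(k_i)\to K_{ij}$, and for $l\ne j$,
$$r_j(p_l)\to K_{lj},\qquad r_j(q_l)\to\frac{k_l^3+k_j^3}{k_l^3-k_j^3}.$$
The terms with $I\cap J\ne\emptyset$ disappear, because $K_{jj}=0$. The remaining factors of (3.2) converge by (3.4), so $f\to f_N$ and $a,b\to0$. Both limits of $f$ are locally uniform on $\mathbb C^2$, and the body of $f$ is at least $1$ on $\mathbb R^2$. The assertion follows. $\Box$

\section{Discussion of the conditions for solutions with a single theta function}

The $N$-periodic ansatz of \cite[Section 4]{FH} inserts $\theta$ into the phases of one theta function. With a linear background it reads
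$$F=ax+bt+\theta\beta+\partial_x\ln\vartheta(\alpha x+\omega t+\theta\sigma+\delta),\eqno(4.1)$$
where $\sigma\in\Lambda_1^N$ and $\beta\in\Lambda_1$. In \cite{FH} one has $a=0$, and $\beta+\theta b$ plays the part of the background $F_0$. The conditions imposed there do not involve $\delta$, so we ask that (4.1) solve (1.2) for all $\delta\in\mathbb C^N$.

In this section $B$ is any symmetric matrix with negative definite real part. It need not come from a curve.

\medskip\noindent{\bf Definition 2.} The pair $(B,\alpha)$ is \emph{nondegenerate} if $\vartheta$ does not vanish identically on any set $z+\mathbb C\alpha$.

\medskip
This holds whenever $\alpha$ is a nonzero multiple of a real vector $\alpha'$ with rationally independent components. Indeed, for real $s$ the function $\vartheta(z+\ii s\alpha')$ is then an absolutely convergent trigonometric series with mean value $1$.

\medskip\noindent{\bf Theorem 4.} {\it For every $N$, the ansatz {\rm(4.1)} with $a=0$ has solutions with real $B,\alpha,\omega,b$ and $(\sigma,\beta)=\varepsilon(\omega,b)$, where $\varepsilon\in\Lambda_1$ is arbitrary. They come from a family of curves with $2N+1$ real parameters, and almost all of them are nondegenerate.}

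\medskip\noindent{\it Proof.} Apply Theorem 1 with $M=0$ to the curves of Section 3, and then apply a supertranslation. This gives (4.1) with $(\sigma,\beta)=\varepsilon(\omega,b)$. The constant $a$ is analytic in the parameters and equals $\kappa/6$ at $d=0$. By the implicit function theorem, the equation $a=0$ determines $\kappa$ as an analytic function of $(\lambda,\ell,d)$ for small $d$.

At $d=0$ we have $\kappa=0$, and $\alpha_j=p_j-q_j$ is a strictly increasing function of $\ell_j$ that does not depend on the other $\ell_l$. So no relation $n\cdot\alpha=0$ with $n\in\mathbb Z^N\setminus\{0\}$ holds identically. Hence the $\alpha_j$ are rationally independent for almost all parameters. $\Box$

\medskip
We show next that no other choice of $(\sigma,\beta)$ is possible. The proof starts from a Laurent expansion on the theta divisor, a device familiar from work on the Schottky problem \cite{KS}.

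\medskip\noindent{\bf Proposition 4.} {\it Let $(B,\alpha)$ be nondegenerate, let $\omega\in\mathbb C^N$ and $a\in\mathbb C$, and put $U=a+\partial_\alpha^2\ln\vartheta$. Consider the pairs $(W,C)\in\mathbb C^N\times\mathbb C$ for which $\rho=C+\partial_\alpha\partial_W\ln\vartheta$ satisfies
$$\partial_\omega\rho+\partial_\alpha^3\rho+6\partial_\alpha(U\rho)=0\eqno(4.2)$$
on $\mathbb C^N$. They form a vector space of dimension at most one.}

\medskip\noindent{\it Proof.} Let $\Theta$ be the divisor of $\vartheta$. It is reduced, since the polarization is principal. Use linear coordinates $(x,z')$ on $\mathbb C^N$ with $\partial_x=\partial_\alpha$.

By nondegeneracy, every point has arbitrarily small neighbourhoods $D\times D'$, with $D$ a disc in $x$, such that $\Theta$ stays away from $\partial D\times D'$. Since $\Theta$ is reduced, the zeros of $\vartheta(\cdot,z')$ in $D$ are simple for a dense set of $z'\in D'$. Moreover, a function that is holomorphic off $\Theta$ and killed by $\partial_x$ extends holomorphically across $\Theta$, because on each slice it equals its value near $\partial D$.

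Take two solutions $(W^{(i)},C_i)$, $i=1,2$, and put
$$\psi_i=C_ix+\partial_{W^{(i)}}\ln\vartheta,\qquad J=\psi_{1,x}\psi_2-\psi_1\psi_{2,x}.$$
Let $x=x_0(t)$ be a simple zero of $\vartheta(z+\alpha x+\omega t)$, and put $s=x-x_0(t)$. Then
$$U=-s^{-2}+U_0+O(s),\qquad \psi_i=\psi_{i,-1}s^{-1}+\psi_{i,0}+\psi_{i,1}s+O(s^2).$$
The coefficient of $s^{-3}$ in (4.2), with $\rho=\psi_{i,x}$, gives
$$\psi_{i,1}=\left(\tfrac16\dot x_0-U_0\right)\psi_{i,-1}.$$
Hence the residue of $J\,dx$, which is $2(\psi_{1,1}\psi_{2,-1}-\psi_{1,-1}\psi_{2,1})$, vanishes. By continuity in $z'$, the integral of $J\,dx$ vanishes over every loop in a slice $D\times\{z'\}$ that avoids $\Theta$. Integrating from a fixed point near $\partial D$, we obtain a function $\Phi$ that is holomorphic on $(D\times D')\setminus\Theta$ and satisfies $\Phi_x=J$.

Cover the torus $\mathcal X=\mathbb C^N/(2\pi\ii\mathbb Z^N+B\mathbb Z^N)$ by injective images of such neighbourhoods. Let $\psi_i^p$ and $\Phi^p$ be the resulting functions on the $p$th set of the cover. The differences $c_i^{pq}=\psi_i^q-\psi_i^p$ are locally constant, so they define classes $[c_i]\in H^1(\mathcal X,\mathcal O)$. The functions
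$$h^{pq}=\Phi^q-\Phi^p-c_2^{pq}\psi_1^p+c_1^{pq}\psi_2^p$$
are killed by $\partial_x$, and are therefore holomorphic. They satisfy
$$h^{pq}+h^{qr}-h^{pr}=c_2^{pq}c_1^{qr}-c_1^{pq}c_2^{qr}.$$
Thus $2[c_1]\cup[c_2]=0$ in $H^2(\mathcal X,\mathcal O)$.

On a complex torus the cup product identifies $\bigwedge^2H^1(\mathcal X,\mathcal O)$ with $H^2(\mathcal X,\mathcal O)$ \cite[\S1]{Mum}. So some nontrivial combination of $[c_1]$ and $[c_2]$ vanishes. Let $(W,C)$ be the same combination of the two pairs. Then there is a meromorphic function on $\mathcal X$ with the same polar part as $\partial_W\vartheta/\vartheta$. It is constant, because $\dim H^0(\mathcal X,\mathcal O(\Theta))=1$.

It follows that $\partial_W\ln\vartheta$ is entire. Its first derivatives are periodic, so it is affine. It is also $2\pi\ii\mathbb Z^N$-periodic, so it is constant. But it changes by $-W_j$ under translation by $B_j$, and hence $W=0$. Now (4.2) reads $CU_x=0$, so $C=0$. The two pairs are therefore linearly dependent. $\Box$

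\medskip
In the last theorem the even parameters may have nilpotent parts.

\medskip\noindent{\bf Theorem 5.} {\it Let $B,\alpha,\omega,a,b$ have entries in $\Lambda_0$. Suppose that the body of $(B,\alpha)$ is nondegenerate and that the body of $\omega$ is not zero. Then {\rm(4.1)} solves {\rm(1.2)} for all $\delta$ if and only if $u=F|_{\theta=0}$ solves {\rm(1.1)} for all $\delta$ and
$$(\sigma,\beta)=\varepsilon(\omega,b)\quad\text{for some }\varepsilon\in\Lambda_1.\eqno(4.3)$$
In this case $F=u(x,t+\theta\varepsilon)$.}

\medskip\noindent{\it Proof.} If (4.3) holds, then $\rho=\varepsilon u_t$ and $\rho\rho_x=0$, so (2.1) is equivalent to (1.1). It remains to show that every solution satisfies (4.3).

We may assume that $\omega_1$ is invertible, and we put $\varepsilon=\sigma_1/\omega_1$. Supertranslation by $-\varepsilon$ replaces $(\sigma,\beta)$ by $(\sigma',\beta')=(\sigma-\varepsilon\omega,\beta-\varepsilon b)$, and $\sigma'_1=0$. Its only other effect is to add nilpotent constants to $\delta$ and $F$.

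Suppose that $(\sigma',\beta')\ne0$. Take a Grassmann monomial of least degree that occurs in it, and let $(W,C)\ne0$ be its coefficient. Then $W_1=0$. The coefficient of this monomial in $\tilde L\rho=0$ shows that $(W,C)$ satisfies (4.2), with all even parameters replaced by their bodies. The body of the second equation in (2.1) shows that the body of $(\omega,b)$ satisfies the same equation. These two pairs are linearly independent, which contradicts Proposition 4. $\Box$

\medskip
Thus, in the nondegenerate case, the fermionic conditions of \cite{FH} amount to the relation (4.3), and the bosonic ones can be solved for every $N$. The relation (4.3) is the periodic counterpart of the constraint on odd soliton parameters found by Carstea \cite{Car}. For solitons of the supersymmetric KdV equation, that constraint was removed by dressing the interaction terms \cite{CRG}. Formula (3.2) removes it for the multi-periodic waves of (1.2).

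We do not claim that (3.2) gives all quasi-periodic solutions. In particular, (3.1) excludes two independent odd parameters attached to opposite values of $\mu$, and we have not treated this resonant case.

\end{document}
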